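\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}

\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Lg}{\mathcal{L}_g}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\Ric}{Ric}
\numberwithin{equation}{section}

\title{Existence, non-existence and multiplicity for the\\ Einstein-scalar field constraint system in the positive case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fully coupled conformal constraint system on closed manifolds without conformal Killing fields. In the positive case we show that it is solvable when the momenta are small in $L^2$, with a threshold independent of the mean curvature, and that it has no solution when they are scaled by a large factor. For focusing data we prove compactness, and the existence of a second solution for small momenta. This needs no further assumption in dimensions $3$, $4$ and $5$, and holds for every Morse mean curvature in higher dimensions. In dimensions at most $5$ and near constant mean curvature we find the exact range of solvability. Examples show that the second solution can fail to exist in every dimension $n\ge6$, and that the range of solvability need not be an interval.
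\end{abstract}

\section{Introduction}

\subsection{The constraint equations and the conformal method.}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\ge3$ and let $V\in C^\infty(\RR)$ be a potential. The conformal method builds initial data for the Einstein-scalar field equations from free data $(\psi,\tau,\pi,U)$. Here $\psi,\tau,\pi$ are smooth functions and $U$ is a smooth symmetric $2$-tensor with zero trace and zero divergence. One looks for a function $\vp>0$ and a vector field $W$ such that
\begin{equation}\label{S}
\left\{\begin{aligned}
&\triangle_g\vp+\mathcal R_\psi\vp=\cB\,\vp^{N-1}+c_n\big(|U+\Lg W|^2+\pi^2\big)\vp^{-N-1},\\
&\dv_g\Lg W=\tfrac{n-1}{n}\vp^{N}\nabla\tau-\pi\nabla\psi .
\end{aligned}\right.
\end{equation}
In these equations $N=2^*=\frac{2n}{n-2}$, $c_n=\frac{n-2}{4(n-1)}$, $\triangle_g=-\dv_g\nabla$, and
\begin{gather*}
\Lg W_{ij}=\nabla_iW_j+\nabla_jW_i-\tfrac2n(\dv_gW)g_{ij},\\
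\mathcal R_\psi=c_n\big(R(g)-|\nabla\psi|^2\big),\qquad \cB=c_n\big(2V(\psi)-\tfrac{n-1}{n}\tau^2\big).
\end{gather*}
A solution yields initial data with metric $\vp^{N-2}g$, volume $\int_M\vp^N$ and mean curvature $\tau$, see Choquet-Bruhat, Isenberg and Pollack \cite{CIP}. The \emph{positive case} is $\cB\ge0$, $\cB\not\equiv0$, and the data are called \emph{focusing} if $\cB>0$. These cases arise with a positive cosmological constant or a massive Klein-Gordon field. The mean curvature is constant (CMC) exactly when the second equation does not involve $\vp$.

\subsection{Statement of the results}

We work under the following assumption:
\begin{equation}\label{H}\tag{H}
g\text{ has no conformal Killing fields},\quad \triangle_g+\mathcal R_\psi\text{ is coercive},\quad D:=(\pi^2+|U|^2)^{1/2}\not\equiv0 .
\end{equation}
Premoselli \cite{P1} proved that in the positive case coercivity is necessary, and that under \eqref{H} the system is solvable if $\|\nabla\tau\|_\infty+\|\pi\|_\infty+\|U\|_\infty$ is small. For $\theta>0$ we denote by $(S_\theta)$ the system \eqref{S} with $(\pi,U)$ replaced by $(\theta\pi,\theta U)$. Our first result bounds the range of solvability from both sides.

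\begin{theo}\label{T1}
Assume \eqref{H}. There are positive constants $\ve$ and $C$, depending only on $(M,g)$ and $\psi$, with the following properties.
\begin{enumerate}
\item[(i)] Let $\Theta>0$ satisfy $V(\psi)\le\Theta$ and $\tau^2\le\Theta$ in $M$. Then \eqref{S} has a solution if
\begin{equation}\label{small}
\Theta^{n-1}\|D\|_2^2\le\ve .
\end{equation}
\item[(ii)] If $\cB\ge0$ and \eqref{S} has a solution, then
\[
\Big(\int_M\cB\Big)^{n-1}\|D\|_2^2\le C\Big(\frac{\|D\|_\infty}{\|D\|_2}\Big)^{2N+2}.
\]
In particular, in the positive case $(S_\theta)$ has no solution for large $\theta$.
\end{enumerate}
\end{theo}

In the positive case one can take $\Theta=3\max V(\psi)$, so that \eqref{small} does not involve $\tau$ at all. Our main result is that, in the same range, there is a second solution.

\begin{theo}\label{T2}
Assume \eqref{H} and $\cB>0$. If $n\ge6$, assume also that $\nabla\tau$, $\nabla^2\tau$ and $\nabla\cB$ have no common zero. Then the set of solutions of \eqref{S} is compact in $C^2$. If \eqref{small} holds, it contains at least two elements.
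\end{theo}

The condition for $n\ge6$ holds whenever $\tau$ is a Morse function. Taking $\psi=\pi=0$ and $V\equiv\Lambda$ we obtain the following.

\begin{corol}
Let $g$ be of positive Yamabe type, without conformal Killing fields, and let $U\not\equiv0$. Let $\frac{n-1}{n}\tau^2<2\Lambda$, with $\tau$ a Morse function if $n\ge6$. The vacuum conformal constraint system with cosmological constant $\Lambda$ and data $(\tau,\theta U)$ has at least two solutions if $\Lambda^{n-1}\|\theta U\|_2^2\le\ve(g)$, and none if $\theta$ is large.
\end{corol}

One would like to have a single threshold $\theta_*$, with two solutions below it, one at $\theta_*$ and none above. This is true near constant mean curvature in low dimensions, and false in general.

\begin{theo}\label{T3}
Assume \eqref{H} and $n\le5$, and let $\tau_0$ be a constant with $\frac{n-1}{n}\tau_0^2<2\min V(\psi)$. For every smooth $\tau$ close enough to $\tau_0$ in $C^2$ there is $\theta_*\in(0,\infty)$ such that $(S_\theta)$ has at least two solutions if $\theta<\theta_*$, exactly one if $\theta=\theta_*$, and none if $\theta>\theta_*$.
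\end{theo}

\begin{theo}\label{T4}
\begin{enumerate}
\item[(i)] For every $n\ge6$ there are focusing data satisfying \eqref{H} for which $(S_\theta)$ has exactly one solution for all small $\theta$.
\item[(ii)] For $n=3$ there are focusing data satisfying \eqref{H} for which the set of $\theta>0$ such that $(S_\theta)$ is solvable is not an interval.
\end{enumerate}
\end{theo}

The closest earlier results are the following. Gicquaud and Nguyen \cite{GN} removed the smallness of $\nabla\tau$ from \cite{P1}, extending the vacuum results of Holst, Nagy and Tsogtgerel \cite{HNT} and Maxwell \cite{Max}. They obtain one solution when $\|D\|_2$ is below a threshold that depends on the other data, including $\tau\in W^{1,p}$. Coudray and Gicquaud \cite{CG} recently proved, in vacuum, uniqueness under a volume bound involving $\|\nabla\tau\|_n$. What is new in Theorem \ref{T1}(i) is that no derivative of $\tau$ enters. Non-existence for focusing data and large $\pi$ is due to Hebey, Pacard and Pollack \cite{HPP}, see also \cite{P1}. Their criterion gives nothing for the coupled system when $\pi\equiv0$, because $\Lg W$ could cancel $U$ on most of $M$.

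For constant $\tau$ and $n\le5$, compactness is due to Druet and Hebey \cite{DH}, and Theorem \ref{T3} to Premoselli \cite{P2}, who also pointed out the relevance of degree theory. For the coupled system, compactness was proved on $\mathbb S^3$ by Druet and Premoselli \cite{DP}, and by Premoselli \cite{P3} when $g$ is locally conformally flat and $\pi\not\equiv0$. For $n\ge6$, \cite{P3} requires that $\nabla\tau$ and $\nabla\cB$ have no common zero, or that a sign condition hold at such zeros. Theorem \ref{T2} needs neither conformal flatness nor $\pi\not\equiv0$, and it allows common zeros where $\nabla^2\tau\neq0$. We do not treat the sign condition of \cite{P3}, nor conformal Killing fields, which \cite{P3} allows. Compactness can fail in high dimensions by Premoselli and Wei \cite{PW}, and stability can fail when $\cB$ changes sign by Castillon and Nguyen \cite{CN}. For special vacuum data, non-uniqueness was found by Nguyen \cite{Ng}. We know of no earlier general multiplicity theorem for the coupled focusing system. We leave open whether a second solution exists when $\cB\ge0$ has zeros.

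Section \ref{sec2} contains a weighted Korn inequality and the proof of Theorem \ref{T1}(ii). Theorem \ref{T1}(i) is proved in Section \ref{sec3}. Section \ref{sec4} establishes the a priori estimates, which are used in Section \ref{sec5} to prove Theorems \ref{T2} and \ref{T3}. The examples are built in Section \ref{sec6}.

\paragraph{Notation.} We write $u=\vp$, $h=\mathcal R_\psi$, $f=\cB$, $P=\triangle_g+h$ and $\Sigma=U+\Lg W$, and $\avg$ denotes a mean value. Given a $1$-form $F$, we set $\cK F=\Lg W$, where $\dv_g\Lg W=F$. Elliptic theory shows that $\cK$ maps $H^{-1}$ to $L^2$, $L^p$ to $W^{1,p}$ for $1<p<\infty$, and $L^\infty$ to $C^{0,\alpha}$ for all $\alpha<1$. The Green function of a coercive operator $P$ satisfies
\begin{equation}\label{green}
C^{-1}d_g(x,y)^{2-n}\le G(x,y)\le Cd_g(x,y)^{2-n},
\end{equation}
uniformly under small perturbations of $g$ in $C^\infty$ and of $h$ in $C^0$, see \cite{DHR}.

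\section{A lower bound and non-existence results.}\label{sec2}

Korn inequalities for particular smooth weights are a standard tool for the constraint equations, see Chru\'sciel and Delay \cite{CD}. We need one whose constant is uniform over all negative $q$-th powers of supersolutions.

\begin{lemma}\label{korn}
Let $q>0$ and $\kappa\ge0$. There is $C=C(g,q,\kappa)$ such that for every positive $v\in C^2(M)$ with $\triangle_gv+\kappa v\ge0$ and every $C^2$ vector field $W$,
\[
\int_Mv^{-q}\big(|\nabla W|^2+|\nabla\log v|^2|W|^2\big)\le C\int_Mv^{-q}\big(|\Lg W|^2+|W|^2\big).
\]
\end{lemma}

\begin{proof}
Let $w=v^{-q}$ and $\xi=\nabla\log v$. Write $\nabla_iW_j=E_{ij}+\omega_{ij}+\lambda g_{ij}$, where $E=\frac12\Lg W$ and $\omega$ is antisymmetric. We have
\[
\dv\big((\dv W)W-\nabla_WW\big)=|\omega|^2+n(n-1)\lambda^2-|E|^2-\Ric(W,W).
\]
Integrating against $w$ gives
\begin{multline*}
\int_Mw\big[|\omega|^2+n(n-1)\lambda^2-q\,\omega(\xi,W)-q(n-1)\lambda\langle\xi,W\rangle\big]\\
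=\int_Mw\big[|E|^2+\Ric(W,W)-qE(\xi,W)\big].
\end{multline*}
Integrating $\triangle_gv+\kappa v\ge0$ against $v^{-q-1}|W|^2$ gives
\[
\int_Mw\big[(q+1)|\xi|^2|W|^2-2\omega(\xi,W)-2\lambda\langle\xi,W\rangle\big]\le\int_Mw\big[2E(\xi,W)+\kappa|W|^2\big].
\]
Add $q/2$ times this inequality to the previous identity. Let $(\xi\wedge W)_{ij}=\xi_iW_j-\xi_jW_i$, so that $|\xi\wedge W|^2=2|\xi|^2|W|^2-2\langle\xi,W\rangle^2$. The resulting integrand on the left is $w$ times
\[
\Big|\omega-\frac q2\,\xi\wedge W\Big|^2+n(n-1)\Big(\lambda-\frac{q\langle\xi,W\rangle}{2(n-1)}\Big)^2+\frac q2|\xi|^2|W|^2+\frac{q^2(n-2)}{4(n-1)}\langle\xi,W\rangle^2 ,
\]
and the one on the right is $w\,[\,|E|^2+\Ric(W,W)+\frac{q\kappa}{2}|W|^2]$. This controls $|\xi||W|$, and then $\omega$ and $\lambda$.
\end{proof}

The next estimate makes no use of the second equation of \eqref{S}.

\begin{prop}\label{lower}
Assume \eqref{H}. Let $u>0$ and $W$ be of class $C^2$, with $Pu\ge c_n(|\Sigma|^2+\pi^2)u^{-N-1}$, and let $m=\min u$. Then, with positive constants depending only on $g$ and $\psi$,
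\[
\int_MPu\le Cm\qquad\text{and}\qquad m^{N+2}\ge c\Big(\frac{\|D\|_2}{\|D\|_\infty}\Big)^{2N+2}\|D\|_2^2 .
\]
\end{prop}

\begin{proof}
Since $Pu\ge0$, \eqref{green} gives $\int_Mu\le C\int_MPu\le Cm$. For $\epsilon>0$ let $v=1+\epsilon u/m$, $q=N+1$, $\kappa=\|h\|_\infty$, $w=v^{-q}\le1$ and $\xi=\nabla\log v$. Then $\triangle_gv\ge-\kappa\epsilon u/m\ge-\kappa v$. So Lemma \ref{korn} applies, and
\begin{equation}\label{eps}
\int_M|\xi|^2=-\int_M\frac{\triangle_gv}{v}\le C\epsilon,\qquad\int_M(1-w)\le C\epsilon .
\end{equation}
We claim that there are $\epsilon_0$ and $C$, independent of $u$ and $W$, such that
\begin{equation}\label{poinc}
\int_Mw|W|^2\le C\int_Mw|\Lg W|^2\qquad\text{for }\epsilon\le\epsilon_0 .
\end{equation}
Otherwise we find $\epsilon_k\to0$ and fields $Y_k=w_k^{1/2}W_k$ with $\|Y_k\|_2=1$ and $\int_Mw_k|\Lg W_k|^2\to0$. By Lemma \ref{korn}, $Y_k$ is bounded in $H^1$. By \eqref{eps}, $|\Lg Y_k|\le w_k^{1/2}|\Lg W_k|+C|\xi_k||Y_k|$ tends to $0$ in $L^1$. A subsequence then converges to a nonzero conformal Killing field, contradicting \eqref{H}.

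Let $I^2=\int_Mw(|\Sigma|^2+\pi^2)$ and $J^2=\int_MwD^2$. As $U$ is trace-free and divergence-free,
\[
\int_Mw\big(\langle U,\Sigma\rangle+\pi^2\big)=J^2+2q\int_Mw\,U(\xi,W).
\]
With \eqref{eps} and \eqref{poinc} this yields
\[
J^2\le IJ+C\sqrt\epsilon\,\|D\|_\infty(I+J),\qquad J^2\ge\|D\|_2^2-C\epsilon\|D\|_\infty^2 .
\]
Take $\epsilon=\epsilon_1\|D\|_2^2/\|D\|_\infty^2$ with $\epsilon_1=\epsilon_1(g,\psi)$ small. Then $J\ge\frac12\|D\|_2$ and $J\le I+\frac13(I+J)$, whence $I\ge\frac14\|D\|_2$. On the other hand $w\le(m/\epsilon)^qu^{-q}$, so that $I^2\le C(m/\epsilon)^q\int_MPu\le C\epsilon^{-N-1}m^{N+2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
Proposition \ref{lower} applies to any solution and gives $m^{N-1}\int_Mf\le\int_MPu\le Cm$. Since $(N-2)(n-1)=N+2$, we get $(\int_Mf)^{n-1}m^{N+2}\le C$. The lower bound on $m$ concludes the proof.
\end{proof}

\section{A solution of small volume}\label{sec3}

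For $s\in[0,1]$, $t\ge0$ and positive $u\in C^0(M)$ we let
\begin{gather*}
a_s(u)=c_n\Big(\big|U+\cK\big(s\tfrac{n-1}{n}u^N\nabla\tau-\pi\nabla\psi\big)\big|^2+\pi^2\Big),\\
\cT_{s,t}(u)=P^{-1}\big(sfu^{N-1}+(a_s(u)+t)u^{-N-1}\big).
\end{gather*}
These maps are continuous and compact on the closure of $\Omega_L=\{u\in C^0(M):L^{-1}<u<L\}$, for every $L>1$. Their fixed points are smooth, and those of $\cT_{1,0}$ are the solutions of \eqref{S}. Since $U$ is $L^2$-orthogonal to the range of $\Lg$, we have $\int_Ma_s(u)\ge c_n\|D\|_2^2$.

Theorem \ref{T1}(i) follows from the next proposition. Testing the equation against $u^{N+1}$ under a volume bound is a known device, see \cite{CG} and the references there. The additional point is the integration by parts in \eqref{ibp}.

\begin{prop}\label{deg1}
Assume \eqref{H} and \eqref{small}, with $\ve=\ve(g,\psi)$ small. There is $r>0$ such that $\cT_{1,0}$ has no fixed point with $\|u\|_N=r$ and such that, for all large $L$, the Leray-Schauder degree of $\mathrm{Id}-\cT_{1,0}$ in $\Omega_L\cap\{\|u\|_N<r\}$ equals $1$.
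\end{prop}

\begin{proof}
Let $u=\cT_{s,0}(u)$ and $w=u^{(N+2)/2}$. Let $e_1>0$ be the first eigenfunction of $P$, with eigenvalue $\lambda_1>0$, and let $z=u/e_1$. Integrating the equation against $e_1z^{N+1}$ gives
\[
\int_Me_1^2\big((N+1)z^N|\nabla z|^2+\lambda_1z^{N+2}\big)=\int_Me_1^{-N}\big(sfu^{2N}+a_s(u)\big).
\]
The left side is at least $c\|w\|_{H^1}^2$. We have $\|u^{(N-2)/2}\|_n=\|u\|_N^{(N-2)/2}$, so the H\"older and Sobolev inequalities give
\[
\|u^N\|_2+\|\nabla u^N\|_{2n/(n+2)}\le C\|u\|_N^{(N-2)/2}\|w\|_{H^1}.
\]
Writing $u^N\nabla\tau=\nabla(\tau u^N)-\tau\nabla u^N$, we deduce
\begin{equation}\label{ibp}
\|\cK(u^N\nabla\tau)\|_2\le C\|u^N\nabla\tau\|_{H^{-1}}\le C\|\tau\|_\infty\|u\|_N^{(N-2)/2}\|w\|_{H^1}.
\end{equation}
Since $f\le2c_n\Theta$, there are constants $C_1,C_2$ depending only on $g$ and $\psi$ such that
\[
\|w\|_{H^1}^2\le C_1\big(\|D\|_2^2+s\Theta\|u\|_N^{N-2}\|w\|_{H^1}^2\big),\qquad\|u\|_N^{N+2}\le C_2\|w\|_{H^1}^2 .
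\]
Define $r$ by $r^{N-2}=(2C_1\Theta)^{-1}$. If $\|u\|_N\le r$, or if $s=0$, we get $\|w\|_{H^1}^2\le2C_1\|D\|_2^2$. By \eqref{small} with $\ve$ small, it follows that $\|u\|_N^{N+2}<(2C_1\Theta)^{1-n}=r^{N+2}$.

Next we bound these fixed points from above and below, with constants that may depend on all the data but not on $s$. We have $(\triangle_g+1)u^{N+2}\le C(1+u^{2N}+a_s(u))$, hence $\|u\|_\infty^{N+2}\le C(1+\|u^{2N}\|_n)$. The bound on $\|w\|_N$ bounds $u$ in $L^p$ for $p=N(N+2)/2$. Therefore
\[
\|u\|_\infty^{N+2}\le C\big(1+\|u\|_\infty^{2N-p/n}\big).
\]
As $p/n=(N-2)(N+2)/4>N-2$, we obtain $u\le C$. Then $Pu+Cu\ge c\,a_s(u)$, and \eqref{green} for $P+C$ gives $u\ge c\|D\|_2^2$.

The degree is thus independent of $s$. For $s=0$ the equation is $Pu=a_0u^{-N-1}$, where $a_0\ge0$ is a fixed nonzero function. Small and large multiples of $P^{-1}a_0$ are sub- and supersolutions, so a solution exists. It is unique because the right side is nonincreasing in $u$. The derivative of $\cT_{0,0}$ at this solution has only nonpositive eigenvalues, so its index is $1$.
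\end{proof}

\section{A priori estimates}\label{sec4}

We analyze a blowing-up sequence only at its highest point. By convexity, the rest of the solution contributes with a favorable sign, so that no pointwise control of other bubbles is needed. Dividing the difference with a bubble by its own size and passing to the limit is an idea from the scalar curvature equation, see Chen and Lin \cite{CL} and Marques \cite{Mar}.

Let $g_k\to g$ in $C^\infty$, $h_k\to h$ in $C^0$ and $f_k\to f$ in $C^2$, where $\triangle_g+h$ is coercive and $f>0$. Let $u_k>0$ and $a_k\ge0$ satisfy
\begin{equation}\label{seq}
\begin{gathered}
\triangle_{g_k}u_k+h_ku_k=f_ku_k^{N-1}+a_ku_k^{-N-1},\qquad\|u_k\|_\infty\to\infty,\\
\|\sqrt{a_k}\|_{C^{0,\alpha}}\le C_\alpha\|u_k\|_\infty^N\quad\text{for all }\alpha\in(0,1).
\end{gathered}
\end{equation}
Let $x_k$ be a maximum point of $u_k$, and define $\mu=\mu_k\to0$ by $\mu^2f_k(x_k)\|u_k\|_\infty^{N-2}=n(n-2)$. From now on we mostly drop the index $k$ and pass to subsequences freely.

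In this section integrals and balls refer to the metric $\hat g=\mu^{-2}g_k$. We let $y$ be $\hat g$-normal coordinates at $x_k$, $r$ the distance to $x_k$, and $B_s=\{r<s\}$. The function $v=u/\|u\|_\infty\le1$ solves
\[
\hat Pv=\hat fv^{N-1}+\hat av^{-N-1},\qquad\hat P=\triangle_{\hat g}+\mu^2h_k,\quad\hat f=\frac{n(n-2)f_k}{f_k(x_k)},\quad\hat a=\frac{n(n-2)a_k}{f_k(x_k)\|u\|_\infty^{2N}} .
\]
By \eqref{seq}, $\hat a$ is bounded and the $\alpha$-H\"older seminorm of $\sqrt{\hat a}$ for $\hat g$ is $O(\mu^\alpha)$. The bounds \eqref{green} are scale invariant, so they hold uniformly for $\hat P$.

Let $\Phi=(1+r^2)^{1-n/2}$ and $\Phi_\mu=\chi(\mu r)\Phi$. Here $0\le\chi\le1$ is a fixed cut-off function, equal to $1$ near $0$ and supported within the injectivity radius. Finally, let
\[
\phi=v-\Phi_\mu,\qquad Q=v^{N-1}-\Phi_\mu^{N-1}-(N-1)\Phi_\mu^{N-2}\phi .
\]
By convexity $Q\ge0$, and $Q\ge cv^{N-1}$ where $v\ge2\Phi_\mu$.

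\begin{prop}\label{key}
We have $v\to\Phi$ in $C^1_{loc}(\RR^n)$ and, for every $0<\beta<\min(2,n-2)$,
\begin{equation}\label{keyest}
\int_Mr^{2-n}\big(Q+\hat av^{-N-1}\big)+\sup_{s>0}\avg_{B_s}|\phi|+\mu|\nabla f_k(x_k)|_{g_k}\le C_\beta\,\mu^\beta .
\end{equation}
If $n\le5$, then $\min u_k\to0$.
\end{prop}

\begin{proof}
\emph{Step 1: convergence.} We have $\triangle_{\hat g}v^{N+2}\le(N+2)v^{N+1}\triangle_{\hat g}v\le C$. The local maximum principle \cite[Theorem 9.20]{GT} gives
\begin{equation}\label{submean}
v(y)^{N+2}\le C\big(\avg_{B_s(y)}v^{N+2}+s^2\big),\qquad0<s\le1 .
\end{equation}
Taking $y=0$ and $s$ small we get $\int_{B_1}v\ge c$. Since $\hat Pv\ge0$, the weak Harnack inequality \cite[Theorem 8.18]{GT} bounds $v$ from below on every ball $B_R$. So $v$ converges in $C^1_{loc}$ to a solution $0<v_\infty\le1$ of
\[
\triangle v_\infty=n(n-2)v_\infty^{N-1}+a_\infty v_\infty^{-N-1}\quad\text{in }\RR^n,
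\]
where $a_\infty\ge0$ is a constant. The spherical means of $v_\infty$ are at most $1-a_\infty r^2/2n$, so $a_\infty=0$. As $v_\infty(0)=1$ is its maximum, the classification of Caffarelli, Gidas and Spruck \cite{CGS} gives $v_\infty=\Phi$.

\smallskip
\emph{Step 2: the sign argument.} Let $S=\hat fQ+\hat av^{-N-1}\ge0$ and $E=\hat f\Phi_\mu^{N-1}-\hat P\Phi_\mu$. Then
\begin{equation}\label{eqphi}
\hat P\phi=(N-1)\hat f\Phi_\mu^{N-2}\phi+S+E,\qquad\phi(0)=0,\quad\nabla\phi(0)=0 .
\end{equation}
Let $\ell_k=\partial_y\hat f(0)$, whose norm is comparable to $\mu|\nabla f_k(x_k)|_{g_k}$. On radial functions, $\triangle_{\hat g}$ differs from the flat Laplacian by $O(\mu^2r)\partial_r$. Hence
\[
E=\langle\ell_k,y\rangle\Phi_\mu^{N-1}+O(\mu^2\Phi),\qquad\int_Mr^{2-n}|E|\le C(|\ell_k|+\mu^\beta).
\]
Define
\[
\Gamma=|\ell_k|+\int_Mr^{2-n}\Phi_\mu^{N-2}|\phi| .
\]
Write Green's formula for $\phi$ at $x_k$, where $\phi$ vanishes. Since $S\ge0$, \eqref{green} and \eqref{eqphi} give $\int_Mr^{2-n}S\le C(\Gamma+\mu^\beta)$. The same bound then holds for $\int_Mr^{2-n}|\hat P\phi|$. For every $x'$ and $s$, the mean value of $d_{\hat g}(\cdot,x')^{2-n}$ over $B_s$ is at most $Cr(x')^{2-n}$. A second use of Green's formula therefore gives
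\begin{equation}\label{byGamma}
\int_Mr^{2-n}S+\sup_{s>0}\avg_{B_s}|\phi|\le C(\Gamma+\mu^\beta).
\end{equation}
It remains to show that $\Gamma=O(\mu^\beta)$.

\smallskip
\emph{Step 3: the linearized equation.} Suppose that $\Gamma/\mu^\beta\to\infty$. On each ball $B_R$, the oscillation of $(\hat a/\Gamma)^{1/2}$ is $O(\mu^{\beta/2}\Gamma^{-1/2})=o(1)$. By \eqref{byGamma} and $v\le1$, we also have $\min_{B_R}\hat a/\Gamma\le CR^{-2}$. As $R$ is arbitrary, $\hat a/\Gamma\to0$ locally uniformly.

On $B_R$, equation \eqref{eqphi} reads $\hat P\phi=\hat f(v^{N-1}-\Phi^{N-1})+\hat av^{-N-1}+E$. By Step 1, \eqref{byGamma} and elliptic estimates, $\phi/\Gamma\to\zeta$ in $C^1_{loc}$ and $\ell_k/\Gamma\to\ell$, where
\begin{gather*}
\triangle\zeta-n(n+2)\Phi^{N-2}\zeta=\langle\ell,y\rangle\Phi^{N-1}\quad\text{in }\RR^n,\\
\zeta(0)=0,\qquad\nabla\zeta(0)=0,\qquad\sup_s\avg_{B_s}|\zeta|<\infty .
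\end{gather*}
Summing over dyadic annuli, \eqref{byGamma} gives $\int_{r>R}r^{2-n}\Phi_\mu^{N-2}|\phi|\le CR^{-2}\Gamma$. Hence
\begin{equation}\label{normal}
|\ell|+\int_{\RR^n}r^{2-n}\Phi^{N-2}|\zeta|=1 .
\end{equation}
The function $Z=\langle\ell,y\rangle(1+r^2)^{-n/2}$ solves the homogeneous equation. Testing against $\chi(r/R)Z$ gives $\int\chi(r/R)Z\langle\ell,y\rangle\Phi^{N-1}=O(R^{-1})$, and so $\ell=0$.

Let $p(r)$ be the component of $\zeta$ along a spherical harmonic of degree $j$. For $j=0,1$ it vanishes, since a regular solution of the radial equation is then determined by its $1$-jet at $0$. Let $j\ge2$ and $p\not\equiv0$, say $p>0$ near $0$. The function $z=r(1+r^2)^{-n/2}$ solves the radial equation of degree $1$, so
\[
\big(r^{n-1}z^2(p/z)'\big)'=\big(j(j+n-2)-(n-1)\big)r^{n-3}pz .
\]
Thus $p$ stays positive and $(p/z)'\ge cr^{n-1}$ for $r\ge1$. This gives $p\ge cr$ for large $r$, which contradicts the bound on the mean values of $|\zeta|$. So $\zeta=0$, contradicting \eqref{normal}. This proves \eqref{keyest}.

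\smallskip
Finally, taking $B_s=M$ in \eqref{keyest} gives $\min v\le C(\mu^\beta+\mu^{n-2})$, that is $\min u\le C\mu^{\beta-(n-2)/2}$. If $n\le5$ we can choose $\beta>(n-2)/2$.
\end{proof}

For $n\ge6$ we use the second equation. A bubble creates a field $\Lg W$ with a monopole part proportional to $\nabla\tau$ and a dipole part proportional to $\nabla^2\tau$. We show that either one is too large for \eqref{keyest}.

\begin{prop}\label{high}
Let $n\ge6$ and fix focusing data satisfying \eqref{H}. Let $u_k=\cT_{1,t_k}(u_k)$, with $t_k\ge0$ bounded and $\|u_k\|_\infty\to\infty$. If the maximum points $x_k$ converge to $x_0$, then $\nabla\cB$, $\nabla\tau$ and $\nabla^2\tau$ vanish at $x_0$.
\end{prop}

\begin{proof}
Since $\cK$ maps $L^\infty$ to $C^{0,\alpha}$, \eqref{seq} holds with $a_k=a_1(u_k)+t_k$. Taking $\beta>1$ in \eqref{keyest} gives $\nabla\cB(x_0)=0$. Let $\eta>0$ be small, depending only on $n$, and set
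\[
\beta=2-\eta,\qquad R=\mu^{-2/n-\eta},\qquad\rho=R\mu^{-\eta},\qquad A=\{R<|y|<2R\}.
\]
Note that $\mu\rho\to0$, so that $\Phi_\mu=\Phi$ in $B_{2\rho}$.

\smallskip
\emph{Step 1: moments of $v^N$.} By \eqref{keyest}, $\int_{B_{2\rho}}Q\le C\rho^{n-2}\mu^\beta\le C\mu^{3/n}$. Also $v^{N+2}\le C(\Phi^{N+2}+Q)$. Using \eqref{submean} with $s^{n+2}=\mu^{3/n}$, we get $v\le C(\Phi+\mu^\sigma)$ in $B_\rho$, where $\sigma>0$ does not depend on $\eta$. Hence $v^N\le C(\Phi^N+\mu^\sigma Q)$ in $B_\rho$. Moreover
\[
\mu^\sigma\int_{B_\rho}(1+r^2)Q\le C\mu^{\sigma}\rho^n\mu^\beta=C\mu^{\sigma-(2n+1)\eta}\to0 .
\]
Since $v\to\Phi$ locally and $r^2\Phi^N$ is integrable, we conclude that
\begin{equation}\label{moments}
\int_{B_\rho}(1+r^2)|v^N-\Phi^N|\to0 .
\end{equation}

\smallskip
\emph{Step 2: expansion of $\Sigma$.} We take components in $g$-normal coordinates $x=\mu y$, and let $X=\frac{n-1}{n}\nabla\tau$. The operator $\cK$ is a classical pseudodifferential operator of order $-1$. Its kernel $H$ therefore satisfies, uniformly in $k$,
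\begin{gather*}
|\partial^\gamma H(x,x')|\le C_\gamma|x-x'|^{1-n-|\gamma|},\\
H(x,0)=H_0(x)+O(|x|^{2-n}),\qquad\partial_{x'_j}H(x,0)=-\partial_jH_0(x)+O(|x|^{1-n}).
\end{gather*}
Here $H_0$ is the corresponding Euclidean kernel, which is homogeneous of degree $1-n$.

Let $\hat\Sigma(y)=\|u\|_\infty^{-N}\Sigma(\mu y)$, so that $\hat a\ge c|\hat\Sigma|^2$. Split $\hat\Sigma=\hat\Sigma_1+\hat\Sigma_2$, where
\[
\hat\Sigma_1(z)=\mu\int_{B_\rho}\mu^{n-1}H(\mu z,\mu y)\,\omega(y)\,dy,\qquad\omega(y)=v(y)^N\big(X\sqrt{\det g}\big)(\mu y).
\]
The term $\hat\Sigma_2$ comes from $U$, from $\pi\nabla\psi$ and from the values of $v^N\le1$ outside $B_\rho$. Thus $|\partial^J\hat\Sigma_2|\le C_J\rho^{-J}$ in $B_{\rho/2}$ for every $J$. Fix $J\ge5/\eta$. Then $\hat\Sigma_2$ differs in $B_{2R}$ from a polynomial of degree less than $J$ by $O((R/\rho)^J)=O(\mu^5)$. This error is $o(\mu^2)$ in $L^1(A)$.

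Let $\nu=|X(x_k)|+\mu$, $p_0=\int_{B_\rho}\omega\,dy$ and $p_j=\int_{B_\rho}y^j\omega\,dy$ for $1\le j\le n$. Expand $X$ at $x_k$ and use \eqref{moments} and $\mu\rho\to0$. We find positive constants $\alpha_0,\alpha_2$, depending only on $n$, such that
\begin{equation}\label{poles}
p_0=\alpha_0X(x_k)+o(\nu),\qquad p_j=\alpha_2\,\mu\,\nabla_jX(x_k)+o(\nu).
\end{equation}
Now replace $\mu^{n-1}H(\mu z,\mu y)$ by its first order Taylor polynomial at $y=0$. As a function of $z$, the remainder has $L^1(A)$-norm at most $C|y|^2/R$ if $|y|\le R/2$, and at most $C|y|$ otherwise. We have $|\omega|\le C\nu(1+r)v^N$, so \eqref{moments} gives $\int_{B_\rho}|\omega|\,r\min(1,r/R)=o(\nu)$. Let $|p|=R|p_0|+\sum_{j\ge1}|p_j|$. Since $\mu R\to0$, we obtain in $A$
\begin{equation}\label{expansion}
\mu^{-1}\hat\Sigma=F+\mathcal E,\qquad F=\Pi+H_0p_0-\sum_{j\ge1}\partial_jH_0\,p_j,\qquad\|\mathcal E\|_{L^1(A)}=o(\nu+|p|),
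\end{equation}
where $\Pi$ is a polynomial of degree less than $J$.

\smallskip
\emph{Step 3: conclusion.} We first check that $F$ determines $(\Pi,p_0,p_j)$. The three parts of $F$ are analytic in $\RR^n\setminus\{0\}$ and have distinct homogeneities, so each vanishes if $F$ vanishes in $A$. The last two are the conformal Killing derivatives of locally integrable vector fields, homogeneous of degrees $2-n$ and $1-n$, whose sources are $p_0\delta_0$ and $-\sum p_j\partial_j\delta_0$. Conformal Killing fields of $\RR^n\setminus\{0\}$ are polynomial. So these vector fields, and with them the sources, must be zero.

After scaling $A$ to the unit annulus, $F$ lies in a fixed finite-dimensional space, on which the $L^1$ and $L^\infty$ norms are equivalent. Hence there is $c>0$ such that
\begin{equation}\label{findim}
\|F\|_{L^1(A')}\ge c|p|\quad\text{whenever }A'\subset A\text{ and }|A\setminus A'|\le c|A| .
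\end{equation}
By \eqref{keyest}, $\avg_Av\le C(R^{2-n}+\mu^\beta)\le CR^{2-n}$. So we may take $A'=A\cap\{v\le KR^{2-n}\}$ for a large constant $K$. Using \eqref{keyest} once more,
\[
\int_{A'}|\hat\Sigma|^2\le CR^{n-2}R^{(2-n)(N+1)}\mu^\beta=CR^{-2n}\mu^\beta .
\]
Therefore $\|\hat\Sigma\|_{L^1(A')}\le CR^{-n/2}\mu^{\beta/2}=C\mu^{2+(n-1)\eta/2}=o(\mu^2)$. With \eqref{expansion} and \eqref{findim} this gives $|p|=o(\nu)$. By \eqref{poles}, it follows first that $X(x_k)=o(\mu)$, and then that $\nabla X(x_k)\to0$.
\end{proof}

\section{The degree argument: proof of Theorems \ref{T2} and \ref{T3}}\label{sec5}

\paragraph{Proof of Theorem \ref{T2}.}
Let $u=\cT_{1,t}(u)$. At a minimum point of $u$ we have $h\ge fu^{N-2}+tu^{-N-2}$. Since $f>0$, there is $T$ such that no fixed point exists for $t=T$.

For $t\in[0,T]$, the fixed points are bounded from below by Proposition \ref{lower}. They are also bounded from above. Indeed, an unbounded sequence satisfies \eqref{seq}, which contradicts Proposition \ref{key} if $n\le5$ and Proposition \ref{high} if $n\ge6$. Elliptic regularity now gives compactness in $C^2$. Homotopy invariance in $t$ shows that, for all large $L$,
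\begin{equation}\label{deg0}
\deg(\mathrm{Id}-\cT_{1,0},\Omega_L,0)=0 .
\end{equation}
If \eqref{small} holds, Proposition \ref{deg1} and \eqref{deg0} provide one solution with $\|u\|_N<r$ and another with $\|u\|_N>r$. \qed

\paragraph{Proof of Theorem \ref{T3}.}
Since $n\le5$, Propositions \ref{lower} and \ref{key} also give compactness when the data vary. Precisely, if $\tau_k\to\tau_0$ in $C^2$ and $\theta_k\to\theta>0$, any sequence of solutions has a subsequence converging uniformly to a solution for $(\tau_0,\theta)$. By Theorems \ref{T1} and \ref{T2} there are $0<\theta_1<\theta_2$ such that, for all $\tau$ near $\tau_0$, there are two solutions if $\theta\le\theta_1$ and none if $\theta\ge\theta_2$.

We first recall the picture for $\tau=\tau_0$, which is that of \cite{P2}. The system reduces to
\[
Pu=F_\theta(u):=fu^{N-1}+\theta^2a_0u^{-N-1}.
\]
By compactness there is a largest solvable value $\theta_0$. For $\theta\le\theta_0$, a solution at $\theta_0$ is a supersolution and small multiples of $P^{-1}a_0$ are subsolutions. By \cite[Proposition 3.1]{P1}, whenever this equation is solvable it has a smallest solution $u_\theta$, and the first eigenvalue of $P-F_\theta'(u_\theta)$ is nonnegative.

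Suppose that this eigenvalue is zero, with eigenfunction $e>0$. If $u$ is a solution for some $\theta'\ge\theta$, then
\[
\int_Me\big(F_{\theta'}(u)-F_\theta(u_\theta)-F'_\theta(u_\theta)(u-u_\theta)\big)=0,
\]
and strict convexity forces $u=u_\theta$ and $\theta'=\theta$. So $u_\theta$ is nondegenerate for $\theta<\theta_0$. At $\theta_0$ the eigenvalue must vanish by the implicit function theorem, and the solution is then unique.

Let $e$ be the eigenfunction at $\theta_0$, and let $\cT$ be the map $\cT_{1,0}$ for the data $(\tau,\theta\pi,\theta U)$. Since $\int_Me\,\partial_\theta F>0$, the map
\[
(\theta,u)\mapsto\Big(u-\cT(u),\ \int_Me(u-u_{\theta_0})\Big)
\]
has an invertible derivative at $(\theta_0,u_{\theta_0})$ when $\tau=\tau_0$. For $\tau$ near $\tau_0$, the solutions in a fixed neighborhood of this point therefore form a curve $(\theta_\tau(s),u_\tau(s))$, $|s|<s_0$, which depends smoothly on $\tau\in C^2$. Differentiating the equation at $\tau=\tau_0$, $s=0$ gives
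\[
\theta'(0)=0,\qquad\theta''(0)\int_Me\,\partial_\theta F=-\int_Me\,F''_{\theta_0}(u_{\theta_0})\,u'(0)^2<0 .
\]
After decreasing $s_0$, the function $\theta_\tau$ is thus strictly concave, with an interior maximum $\theta_*$ close to $\theta_0$.

By compactness and the uniqueness at $\theta_0$, there is $\sigma>0$ with the following property for all $\tau$ near $\tau_0$. Every solution with $\theta\ge\theta_0-\sigma$ lies on this curve, and $\theta_\tau(\pm s_0)<\theta_0-\sigma<\theta_*$. This proves the theorem for $\theta\ge\theta_0-\sigma$.

For $\theta\in[\theta_1,\theta_0-\sigma]$, the implicit function theorem and compactness of the interval give a nondegenerate solution for all $\tau$ near $\tau_0$. Its index is $\pm1$, so \eqref{deg0} yields a second one. \qed

\section{Two examples: proof of Theorem \ref{T4}}\label{sec6}

\paragraph{Uniqueness in dimensions $n\ge6$.}
The example is a perturbation of the Kazdan-Warner obstruction. On the round sphere $(\mathbb S^n,g_0)$, let $x$ be a coordinate function, $Z=\nabla^{g_0}x$ and $\varrho=Z(x)=1-x^2$. Fix a small $\epsilon>0$.

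By Beig, Chru\'sciel and Schoen \cite{BCS}, generic metrics have no conformal Killing field on any open set. Glue such a metric to $g_0$ with a cut-off function, and recall that a conformal Killing field vanishing on an open set is zero. We obtain a metric $g$ without conformal Killing fields such that $\|g-g_0\|_{C^3}\le\epsilon$ and $g=g_0$ on $\{\varrho\le1/2\}$.

Take $\tau=0$, $U=0$, $\pi=1$ and $\psi=\epsilon x$, and choose $V>0$ so that $f=2+x$. Then $h=n(n-2)/4+O(\epsilon)$ in $C^1$, and \eqref{H} holds. The system $(S_\theta)$ reduces to $Pu=fu^{N-1}+\theta^2a_0u^{-N-1}$ with $a_0>0$. Below, $C$ is independent of $\epsilon$ and $\theta$, and $C_\epsilon$ is independent of $\theta$.

Let $m=\theta^{2/(N+2)}$, and let $z>0$ solve $Pz=a_0z^{-N-1}$. Every solution is at least $mz$, which is a subsolution, and $2mz$ is a supersolution for small $\theta$. So the smallest solution $u_0$ exists, and it satisfies $mz\le u_0\le2mz$ and $|\nabla u_0|\le C_\epsilon m$. Let $u$ be any solution and $w=u-u_0\ge0$. Then $Pw=fw^{N-1}+\gamma(\cdot,w)$, where
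\[
\gamma(\cdot,t)=f\big((u_0+t)^{N-1}-u_0^{N-1}-t^{N-1}\big)+\theta^2a_0\big((u_0+t)^{-N-1}-u_0^{-N-1}\big).
\]
Let $\Gamma(\cdot,t)=\int_0^t\gamma$. Since $0<N-2\le1$, we have
\[
\gamma\le C_\epsilon m^{N-2}t,\qquad|t\gamma|+|\Gamma|+|\nabla\Gamma|\le C_\epsilon(m^{N-2}t^2+mt),
\]
where the gradient is taken at fixed $t$. In particular, $Pw\le3w^{N-1}+\epsilon w$ for small $\theta$.

Integration by parts gives
\begin{multline*}
\int_MPw\,\Big(Z(w)+\frac1Nw\dv Z\Big)\\
=\int_M\frac12\Lg Z(\nabla w,\nabla w)+\int_M\Big(\frac{\triangle_g\dv Z}{2N}-\frac{Z(h)}{2}-\frac{h\dv Z}{n}\Big)w^2 .
\end{multline*}
Both terms vanish for $g=g_0$ and $h=n(n-2)/4$, and $|\Lg Z|\le C\epsilon\varrho$. On the left side, the term $fw^{N-1}$ contributes $-\frac1N\int_M\varrho w^N$. Hence, for small $\theta$,
\begin{equation}\label{poho}
\int_M\varrho w^N\le C\epsilon\int_M\big(\varrho|\nabla w|^2+w^2+w\big).
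\end{equation}

We now prove a reverse inequality. Testing $Pw\le3w^{N-1}+\epsilon w$ against $\varrho w$, and using $\frac12\triangle_g\varrho\ge-n-C\varrho$, gives
\[
\int_M\varrho|\nabla w|^2\le n\int_Mw^2+C\int_M\varrho(w^N+w^2).
\]
Integrating $\dv(xZ)\le-n+C\varrho$ against $w^2$, and using $|xZ|^2\le(1+C\epsilon)\varrho$, gives the Hardy inequality
\[
\frac{n^2}{4}\int_Mw^2\le(1+C\epsilon)\int_M\varrho|\nabla w|^2+C\int_M\varrho w^2 .
\]
As $n^2/4>n$, these two inequalities yield $\int_M(\varrho|\nabla w|^2+w^2)\le C\int_M\varrho(w^N+w^2)$.

Testing against $1$ gives $\int_Mw\le C\int_Mw^{N-1}$. Since $1<N-1\le2$, Young's inequality turns this into $\int_Mw\le C\int_Mw^2$. Finally $\varrho w^2\le\delta w+C(\delta)\varrho w^N$ for every $\delta>0$. Altogether
\[
\int_M\big(\varrho|\nabla w|^2+w^2+w\big)\le C\int_M\varrho w^N .
\]
With \eqref{poho} and $\epsilon$ small, this forces $w=0$ and proves (i). \qed

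\paragraph{A disconnected range in dimension $3$.}
Let $M=Q_8\backslash SU(2)$, where $Q_8$ is the quaternion group, and let $g_0$ be the metric of curvature $1$. The standard left-invariant orthonormal fields $Z_1,Z_2,Z_3$ descend to $M$, and they span the space $\mathcal Z$ of its conformal Killing fields. The nonzero eigenvalues of $\triangle_{g_0}$ are at least $8$, because $M$ is covered by $\RR P^3$.

For small $\delta>0$, let $g=g_\delta$ be diagonal in this frame, with entries $(1+\delta^5,\,1,\,1+\delta)$. The tensors $\Lg Z_i$ are invariant and pointwise orthogonal. Their norms are $\delta$, $\delta$ and $\delta^5$, up to positive factors that are smooth at $\delta=0$. The operator $\dv_g\Lg$ preserves $\mathcal Z$, and hence its $L^2$-orthogonal complement, which does not depend on $\delta$. On this complement it is invertible uniformly in $\delta$. So $g$ has no conformal Killing fields, and
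\[
\cK F=\cK'F+\sum_is_iT_i,\qquad T_i=\frac{\Lg Z_i}{|\Lg Z_i|},\qquad s_i\,|\Lg Z_i|=-2\avg_MF(Z_i).
\]
Here $\cK'$ and $T_i$ are smooth in $\delta$ up to $\delta=0$, and the decomposition is $L^2$-orthogonal.

Let $e$ be an eigenfunction of $\triangle_{g_0}$ with $Z_3e\not\equiv0$, and let $\lambda\ge8$ be its eigenvalue. Put $\tau_1=-Z_3e$, so that $\int_Me\,Z_3\tau_1>0$, and $b=1/(2\lambda+6)$. Our data are
\[
V\equiv4,\qquad U=0,\qquad\pi=1+\delta e,\qquad\tau=\delta^3\tau_1,\qquad\psi=b\,\delta^3\tau_1 .
\]
Then $f=1+O(\delta^6)$ and $h=\frac18R(g_\delta)+O(\delta^6)$, where $\frac18R(g_\delta)$ is a constant tending to $\frac34$. So the data are focusing and satisfy \eqref{H}. With $s=s_3$, the system $(S_\theta)$ becomes
\begin{gather}
Pu=fu^5+\tfrac18\big(\theta^2(1+\delta e)^2+|sT_3+\delta^2\Sigma'_\delta(u)|^2\big)u^{-7},\label{ex1}\\
\avg_M\big(\tfrac23u^6-b\theta(1+\delta e)\big)Z_3\tau_1=\kappa_\delta\,\delta^2s .\label{ex2}
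\end{gather}
Both $\kappa_\delta$ and $\Sigma'_\delta$ are smooth in $\delta$, and $\|\Sigma'_\delta(u)\|_{C^{0,\alpha}}\le C_\alpha(1+\|u\|_\infty^6)$.

Write $u=c+\delta v$, with $c$ constant and $\avg_Mv=0$. Consider three equations: the mean value of \eqref{ex1}, the mean-free part of \eqref{ex1} divided by $\delta$, and \eqref{ex2} divided by $\delta$. They are smooth in $(\delta,c,s,v)$ up to $\delta=0$, where they are equivalent to
\begin{equation}\label{limit}
\theta^2+s^2=6c^8-8c^{12},\qquad(\triangle_{g_0}+6-12c^4)v=\frac{\theta^2e}{4c^7},\qquad\int_M(4c^5v-b\theta e)Z_3\tau_1=0 .
\end{equation}
The first equation gives $6-12c^4>-3$. So the second one determines $v$, and the third one becomes
\begin{equation}\label{reduced}
\theta=bc^2(\lambda+6-12c^4).
\end{equation}

For $\theta=1/4$, the values $c^4=1/4$ and $s^2=3/16$ solve these equations. This solution is nondegenerate, because $s\ne0$ and the $c$-derivative of the right side of \eqref{reduced} equals $2bc(\lambda-3)\neq0$. By the implicit function theorem, $(S_{1/4})$ is solvable for small $\delta$.

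Now let $\theta=b^2<1/4$, and suppose that solutions exist for a sequence $\delta\to0$. The minimum principle in \eqref{ex1} bounds $u$ from below. Integrating \eqref{ex1} gives $s^2\le C\|u\|_\infty^8$. If $u$ were unbounded, \eqref{seq} would hold and Proposition \ref{key} would contradict the lower bound. So $u$ and $s$ are bounded, and a subsequence converges to a solution of
\[
\triangle_{g_0}u+\tfrac34u=u^5+\tfrac18(\theta^2+s^2)u^{-7}.
\]
Brezis and Li \cite{BL} proved that positive solutions of $\triangle u+\frac34u=F(u)$ on the round $\mathbb S^3$ are constant whenever $t^{-5}F(t)$ is strictly decreasing. Thus $u$ converges uniformly to a constant $c$ satisfying the first equation in \eqref{limit}.

The function $v=(u-\avg_Mu)/\delta$ solves the mean-free part of a linear equation with bounded right side, whose potential tends uniformly to $6-12c^4>-3$. So $v$ is bounded in $H^1$, and passing to the limit we obtain \eqref{limit} and \eqref{reduced}. These give $\theta\ge5bc^2$ and $\theta^2\le6c^8$, hence $\theta\ge25b^2/\sqrt6>b^2$, a contradiction.

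For small fixed $\delta$, the system $(S_\theta)$ is therefore solvable for $\theta=1/4$ but not for $\theta=b^2$. By Theorem \ref{T1}(i) it is solvable for all small $\theta$. This proves (ii). \qed

\end{document}
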